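\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\del}{\partial}
\newcommand{\Nabla}{\bm{\nabla}}
\newcommand{\Lap}{\bm{\Delta}^{\bH}_{\fm}}
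\newcommand{\btau}{\bm{\tau}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\artanh}{artanh}

\title{The optimal Laplacian comparison theorem\\ for Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We find the best Laplacian comparison theorem for convex Hamiltonian systems
in terms of a lower bound of the weighted Ricci curvature and the ratio of the
largest speed to the smallest one.
The estimate is always strictly stronger than Ohta's, and it becomes the Finsler one
when the speed is constant.
Examples on spheres show that it is optimal for all values of the parameters.
In particular, Ohta's question whether $N$ can be replaced with $N-1$ has a negative answer.
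\end{abstract}

\tableofcontents

\section{Introduction}

This article is concerned with the dimension that appears in the comparison geometry
of non-homogeneous Hamiltonians.
Agrachev and Gamkrelidze \cite{AG} introduced the curvature operator of a Hamiltonian system,
and Lee \cite{Le} established the associated Riccati equation.
Building on these works, Ohta \cite{Oh} defined the weighted Ricci curvature $\Ric^{\bH}_N$
and the Laplacian $\Lap$ of a Hamiltonian $\bH$ and a measure $\fm$ on an $n$-manifold.
He proved that, if $\Ric^{\bH}_N\ge K$ on the energy level $\bH^{-1}(c)$, then the
distance-like function $u_z^c$ from a point $z$ satisfies
\begin{equation}\label{eq:Ohta}
\Lap u_z^c\big(\eta(t)\big)\le \bc_{K,N}(t):=\sqrt{NK}\cot\bigg(\sqrt{\frac{K}{N}}\,t\bigg)
\end{equation}
along the trajectories $\eta$ of energy $c$ from $z$, with the usual interpretation for $K\le0$
(\cite[Theorem~6.2]{Oh}).
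On Finsler manifolds the sharp bound is $\bc_{K,N-1}$ (\cite{OS}).
It was left open in \cite[Remark~6.3]{Oh} whether such an improvement is possible in general.

The closest subsequent work is due to Assouline \cite{As}.
He adds to Ohta's curvature some terms that measure the distortion in the direction of the flow.
He shows that a lower bound $K$ of this modified curvature on an energy level is equivalent to
\begin{equation}\label{eq:As}
d(\Lap u)(\Nabla u)+\frac{(\Lap u)^2}{N-1}+K\le0
\end{equation}
for all local solutions of $\bH(du)=c$, and also to a displacement convexity of the entropy
(\cite[Theorem~1]{As}; see \cite{As2}, \cite{AM} for further developments).
Thus $N-1$ is available under a different hypothesis.
Under the hypothesis $\Ric^{\bH}_N\ge K$, the inequality \eqref{eq:As} is known only
with $N$ in place of $N-1$, and to our knowledge \eqref{eq:Ohta} has remained the best estimate.

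We show that the gap between $N-1$ and $N$ is governed by the \emph{speed}
$S=\sqrt{\sum_{i,j}\bL_{v^iv^j}(\dot\eta)\dot\eta^i\dot\eta^j}$, where $\bL$ is the Lagrangian.
Let $\Lambda=\max S/\min S$ along $\eta|_{[0,t]}$, which is always finite.
Under Ohta's hypothesis we prove
\[ \Lap u_z^c\big(\eta(t)\big)\le\Theta_{K,N,\Lambda}(t) \]
(Theorem~\ref{th:main}).
The function $\Theta_{K,N,\Lambda}$ is obtained from a piecewise linear oscillator.
It is strictly increasing in $\Lambda$, and
\[ \bc_{K,N-1}=\Theta_{K,N,1}\le\Theta_{K,N,\Lambda}<\bc_{K,N}
 =\lim_{\Lambda\to\infty}\Theta_{K,N,\Lambda}. \]
For instance, $\Theta_{0,N,\Lambda}(t)=C_{N,\Lambda}/t$ with an explicit constant
$C_{N,\Lambda}\in[N-1,N)$ (Proposition~\ref{pr:Theta}).
For $K>0$ we obtain a Bonnet--Myers type bound which interpolates between
$\pi\sqrt{(N-1)/K}$ and $\pi\sqrt{N/K}$ (Corollary~\ref{cr:BM}).

These estimates cannot be improved.
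For all $n\ge2$, $N\in[n,\infty)$, $K\in\R$, $\Lambda\ge1$ and all admissible times,
they are approached by smooth Hamiltonians on the sphere $\Sph^n$ which satisfy the
curvature and speed bounds on the whole energy level (Theorem~\ref{th:opt}).
Hence the comparison with $N-1$ fails for every $\Lambda>1$,
and $N$ is the best constant in \eqref{eq:Ohta} that does not depend on $\Lambda$.
One might hope to recover $N-1$ by assuming the curvature bound at all energies,
as is automatic in the Finsler case.
We prove that $\Theta_{K,N,\Lambda}(t)$ remains optimal under the condition
$\Ric^{\bH}_N\ge2K\bH$ on all of $T^*M$, provided that $N>n$ and $Kt^2<(n-1)\pi^2$
(Theorem~\ref{th:all}).
We do not know whether these two restrictions are needed in this last result.

Separating the direction of the flow in the Riccati equation is the idea behind \cite{As}
(see \cite{ACZ} for the related reduction to an energy level).
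The new point is to keep the tangential term as a control, constrained by the oscillation
of $\log S$, and to solve the resulting extremal problem exactly.
Comparison theorems involving bounds of a weight function go back to \cite{WW}; see also \cite{LMO}.
Thin warped products are a standard source of sharp examples (see, e.g., \cite{Mi}).
The logarithmic cut-off in Theorem~\ref{th:all} is borrowed from the proof of
Gromov's local flexibility lemma by B\"ar and Hanke \cite{BH}.

\section{Preliminaries}

Let $M$ be a connected $\cC^\infty$-manifold of dimension $n\ge2$ without boundary,
and $\fm$ a positive $\cC^\infty$-measure on $M$.
We always take $N\in[n,\infty)$ and write
\[ \nu:=N-1. \]
Numbers of statements in \cite{Oh} refer to its arXiv version.

\subsection{Hamiltonians}

We work in the setting of \cite[\S2]{Oh}.
The Lagrangian $\bL\in\cC^1(TM)$ is non-negative and super-linear, and vanishes on the zero section.
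Off the zero section it is $\cC^\infty$ and has a positive-definite fiberwise Hessian.
Its Legendre dual is the Hamiltonian $\bH$.
We denote the Hamiltonian flow by $\Phi_t$, the derivative along this flow by $D$,
and the projection $T^*M\to M$ by $\pi_M$.
For $c>0$ we put $\Sigma_c:=\bH^{-1}(c)$.
The velocity of $\alpha\in T^*M$ is $\btau^*(\alpha)=\sum_i\bH_{\alpha_i}(\alpha)\del_{x^i}$.
The gradient and the Laplacian are $\Nabla u:=\btau^*(du)$ and $\Lap u:=\dv_\fm(\Nabla u)$.

Each $\alpha\in T_x^*M\setminus\{0\}$ determines an inner product of $T_xM$,
\[ G_\alpha:=\big(\bH_{\alpha_i\alpha_j}(\alpha)\big)^{-1}=\big(\bL_{v^iv^j}(\btau^*(\alpha))\big). \]

\begin{definition}[Speed]
The \emph{speed} of $\alpha\ne0$ is $S(\alpha):=\sqrt{G_\alpha(\btau^*(\alpha),\btau^*(\alpha))}$.
\end{definition}

For a Finsler Hamiltonian we have $S=\sqrt{2\bH}$, so that $S$ is constant on $\Sigma_c$.

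Suppose that the flow is forward complete.
Fix $z\in M$ and $\alpha\in\Sigma_c\cap T_z^*M$, and put $\eta(t):=\pi_M(\Phi_t(\alpha))$.
Consider the polar coordinate map $(t,\alpha')\mapsto\pi_M(\Phi_t(\alpha'))$ on
$(0,\infty)\times(\Sigma_c\cap T_z^*M)$.
As in \cite[\S6.1]{Oh}, $T_\alpha$ is the supremum of those $T$ such that, for all $t\in(0,T)$,
this map is non-singular at $(t,\alpha)$ and does not send $(t,\alpha')$ to $\eta(t)$
for any $\alpha'\neq\alpha$.
The formula $u_z^c(\eta(t)):=ct+\int_0^t\bL(\dot\eta)$, applied to $\eta$ and the nearby trajectories
from $z$, defines a smooth function near $\eta((0,T_\alpha))$.
It satisfies $\bH(du_z^c)=c$ and $(du_z^c)_{\eta(t)}=\Phi_t(\alpha)$.
The quantity $\Lap u_z^c(\eta(t))$ is the logarithmic $t$-derivative of the Jacobian
of the polar coordinate map with respect to $\fm$.

\subsection{Hessian and weighted Ricci curvature}

In local coordinates write $\fm=e^{\varrho}\,dx^1\cdots dx^n$, and define the weight
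$\psi:=\frac12\log\det G-\varrho$ on $T^*M\setminus 0$.
The weighted Ricci curvatures of \cite{Oh} are related by
\[ \Ric^{\bH}_N=\Ric^{\bH}_\infty-\frac{(D\psi)^2}{N-n}. \]
For $N=n$ this means $\Ric^{\bH}_\infty$ where $D\psi=0$, and $-\infty$ elsewhere.

We use three facts from \cite[\S4]{Oh}, which rest on \cite{Le}.
Let $u$ be smooth with $du_x\ne0$.
First, its Hessian is the symmetric bilinear form
\begin{equation}\label{eq:Hess}
\Hess^{\bH}u=\del^2u+\sym(G\,\bH_{\alpha x})+\tfrac12DG,
\end{equation}
where $\bH_{\alpha x}=(\bH_{\alpha_ix^j})$, $\sym$ is the symmetric part,
and the last two terms are evaluated at $du_x$.
(This is written in \cite{Oh} in coordinates with $G_{du_x}=I_n$;
the general case follows by a linear change of coordinates.)
Second,
\begin{equation}\label{eq:trace}
\Lap u=\trace_G(\Hess^{\bH}u)-D\psi.
\end{equation}
Third, if $\del_tu_t+\bH(du_t)=0$, $u_0=u$ and $\eta(t)=\pi_M(\Phi_t(du_x))$, then
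\begin{equation}\label{eq:Ricc}
\frac{d}{dt}\big[\Lap u_t(\eta(t))\big]+\|\Hess^{\bH}u_t(\eta(t))\|_G^2
 +\Ric^{\bH}_\infty\big(\Phi_t(du_x)\big)=0,
\end{equation}
where $\|\cdot\|_G$ is the Hilbert--Schmidt norm.

\begin{lemma}\label{lm:coord}
In any local coordinates,
\[ \Ric^{\bH}_\infty=\trace(\bH_{\alpha\alpha}\bH_{xx})-D(\trace\bH_{\alpha x})-D^2\varrho
 -\big\|\sym(G\,\bH_{\alpha x})+\tfrac12DG\big\|_G^2. \]
\end{lemma}

\begin{proof}
Take $u$ affine in the coordinates and put $U(t):=\del^2u_t(\eta(t))$.
Then $U(0)=0$, and differentiating the Hamilton--Jacobi equation twice gives $U'(0)=-\bH_{xx}$.
Since $\Lap u_t(\eta(t))=\trace\bH_{\alpha x}+\trace(\bH_{\alpha\alpha}U)+D\varrho$,
the claim follows from \eqref{eq:Hess} and \eqref{eq:Ricc} at $t=0$.
\end{proof}

\subsection{Riccati inequality}

Let $u$ be a local solution of $\bH(du)=c$.
Put $V:=\Nabla u$ and regard $G=G_{du}$ as a Riemannian metric.
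The graph of $du$ is invariant under the flow, so $DG_{ij}=V(G_{ij})$.
Moreover $(\del V^i/\del x^j)=\bH_{\alpha x}+G^{-1}\del^2u$.
Hence \eqref{eq:Hess} expresses the Hessian as a Lie derivative:
\begin{equation}\label{eq:Lie}
\Hess^{\bH}u=\tfrac12\cL_VG.
\end{equation}
The next lemma is a variant of the Bochner inequality of \cite{As},
with the tangential term kept outside of the curvature.

\begin{lemma}\label{lm:Ricc}
Let $\eta$ be an integral curve of $V$ along which $\Ric^{\bH}_N(du)\ge K$.
Then $y(t):=\Lap u(\eta(t))$ and $\ell(t):=\log S(du_{\eta(t)})$ satisfy
\begin{equation}\label{eq:key}
y'+(\ell')^2+\frac{(y-\ell')^2}{\nu}+K\le0.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:Lie} we have $\Hess^{\bH}u(V,V)=\frac12V[G(V,V)]=\ell'\,G(V,V)$.
By \eqref{eq:trace}, the trace of the Hessian on the $G$-orthogonal complement of $V$
is therefore $y-\ell'+D\psi$. The Cauchy--Schwarz inequality gives
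\[ \|\Hess^{\bH}u\|_G^2\ge(\ell')^2+\frac{(y-\ell'+D\psi)^2}{n-1}
 \ge(\ell')^2+\frac{(y-\ell')^2}{N-1}-\frac{(D\psi)^2}{N-n}. \]
(If $N=n$, then $D\psi=0$ and the last term is absent.)
Now apply \eqref{eq:Ricc} to $u_t=u-ct$.
\end{proof}

\section{Model functions}

In this section we find the largest possible value of $y(T)$ among the solutions of
\eqref{eq:key} with $\osc\ell:=\sup\ell-\inf\ell\le\log\Lambda$.
Let $\bs_{K,N}$ solve $\bs''+(K/N)\bs=0$ with $\bs(0)=0$ and $\bs'(0)=1$,
so that $\bc_{K,N}=N\bs_{K,N}'/\bs_{K,N}$.

\subsection{A piecewise linear oscillator}

For $b=(b_+,b_-)$ with $b_+>0$ and $b_-\ge0$, consider the system
\begin{equation}\label{eq:osc}
Z'=2\phi,\qquad P'=\nu-2KZ,\qquad Z(0)=P(0)=0,
\end{equation}
where $\phi$ is determined from $P$ by
\[ P=N\phi-\beta,\qquad \beta:=\min\{b_+,\max\{\phi,-b_-\}\}. \]
Thus $\phi$ is an increasing piecewise linear function of $P$.
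The solution exists for all times and depends continuously on $b$, up to $b_+=0$.
Since $\beta\beta'=\phi\beta'$ almost everywhere, we have $(N\phi^2-\beta^2)'=2\phi P'$, and hence
\begin{equation}\label{eq:first}
N\phi^2-\beta^2=\nu Z-KZ^2.
\end{equation}
Up to the first positive zero of $Z$, we set
\[ y_b:=\frac PZ,\qquad a_b:=\frac{\phi-\beta}{Z},\qquad
 \lambda_\pm(T):=\int_0^T\max\{\pm a_b,0\}\,dt. \]
As long as $\beta=\phi$, and in particular near $t=0$, we have
$Z=\bs_{K,\nu}^2$, $y_b=\bc_{K,\nu}$ and $a_b=0$.

If $K\le0$, then $P'\ge\nu$.
Hence $Z>0$ on $(0,\infty)$, $\phi$ is increasing and $\lambda_-\equiv0$.
If $K>0$, we only use parameters of the form $b_\pm=\frac12\sqrt{\nu/K}\sin\vt_\pm$
with $\vt_\pm\in[0,\pi/2]$. Define
\begin{align*}
\bt(\vt)&:=\sqrt{\frac\nu K}\,\vt+\sqrt{\frac NK}\arctan\bigg(\sqrt{\frac\nu N}\cot\vt\bigg),\\
\bl(\vt)&:=\artanh(\cos\vt)-\sqrt N\artanh\bigg(\frac{\cos\vt}{\sqrt N}\bigg).
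\end{align*}
Differentiation shows that both functions are strictly decreasing on $[0,\pi/2]$:
$\bt$ goes from $\frac\pi2\sqrt{N/K}$ to $\frac\pi2\sqrt{\nu/K}$, and $\bl$ goes from $\infty$ to $0$.
The following description is verified in the appendix.

\begin{lemma}\label{lm:shape}
Let $K>0$. The first positive zero of $Z$ is $t_2:=\bt(\vt_+)+\bt(\vt_-)$.
On $(0,\bt(\vt_+))$ the function $\phi$ is positive, first increasing and then decreasing.
The same holds for $-\phi$ on $(\bt(\vt_+),t_2)$.
Moreover, $\lambda_+(\bt(\vt_+))=\bl(\vt_+)$ and $\lambda_-(t_2)=\bl(\vt_-)$.
If $\vt_+=\vt_-$, then $Z(t_2-t)=Z(t)$.
\end{lemma}

For $\Lambda\ge1$ and $K>0$, define $\vt_\Lambda\in(0,\pi/2]$ and $\bT_{K,N,\Lambda}$ by
\begin{equation}\label{eq:T}
\bl(\vt_\Lambda)=\log\Lambda,\qquad \bT_{K,N,\Lambda}:=2\bt(\vt_\Lambda).
\end{equation}
For $K\le0$ we put $\bT_{K,N,\Lambda}:=\infty$.
We call $b$ \emph{$(\Lambda,T)$-admissible} if $Z>0$ on $(0,T]$ and
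\[ \lambda_+(T)=\log\Lambda,\qquad\lambda_-(T)\le\log\Lambda,\qquad
 b_-\big(\log\Lambda-\lambda_-(T)\big)=0. \]

\begin{lemma}\label{lm:adm}
For every $T\in(0,\bT_{K,N,\Lambda})$ there is a $(\Lambda,T)$-admissible $b$.
\end{lemma}

\begin{proof}
Suppose first that $K\le0$, or that $K>0$ and $T\le\bt(\vt_\Lambda)$.
Take $b_-=0$, and in the latter case restrict to $\vt_+\le\vt_\Lambda$.
Then $\phi\ge0$ on $[0,T]$, $\lambda_-(T)=0$, and $\lambda_+(T)$ is continuous in $b_+>0$.
We have $\lambda_+(T)\le\log\Lambda$ for large $b_+$ if $K\le0$, and for $\vt_+=\vt_\Lambda$ if $K>0$.
As $b_+\downarrow0$, Fatou's lemma gives $\lambda_+(T)\to\infty$,
because for $b_+=0$ the integrand is $(\log Z)'/2$ and $Z(0)=0$.
The intermediate value theorem provides $b_+$.

Now let $K>0$ and $\bt(\vt_\Lambda)<T<2\bt(\vt_\Lambda)$.
Take $\vt_+=\vt_\Lambda$ and $\vt_-\in[0,\vt_\Lambda]$.
By Lemma~\ref{lm:shape}, $Z>0$ on $(0,T]$ and $\lambda_+(T)=\log\Lambda$.
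The value $\lambda_-(T)$ is continuous in $\vt_-$, and is at most $\log\Lambda$ for $\vt_-=\vt_\Lambda$.
If it is at most $\log\Lambda$ also for $\vt_-=0$, we take $b_-=0$.
Otherwise it equals $\log\Lambda$ for some $\vt_-$.
\end{proof}

\subsection{Comparison with the model}

\begin{proposition}\label{pr:ODE}
Let $b$ be $(\Lambda,T)$-admissible.
\begin{enumerate}[\rm(i)]
\item The functions $y_b$ and $\ell_b(t):=\int_0^ta_b$ satisfy \eqref{eq:key} with equality
on $(0,T]$, and $\osc\ell_b=\log\Lambda$ there.
\item If locally Lipschitz functions $y,\ell$ on $(0,T]$ satisfy \eqref{eq:key} almost everywhere
and $\osc\ell\le\log\Lambda_0$, then
\[ y(T)\le y_b(T)-\frac{2(b_++b_-)}{Z(T)}\log\frac{\Lambda}{\Lambda_0}. \]
\end{enumerate}
\end{proposition}

\begin{proof}
For real numbers $y$ and $a$, completing two squares gives
\begin{align}
&2\phi y-Z\bigg(a^2+\frac{(y-a)^2}{\nu}+K\bigg)\notag\\
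&\quad=\bigg\{2\phi(y-a)-\frac{Z(y-a)^2}{\nu}\bigg\}+\big\{2(\phi-\beta)a-Za^2\big\}-KZ+2\beta a\notag\\
&\quad\le\frac{\nu\phi^2+(\phi-\beta)^2}{Z}-KZ+2\beta a\ =\ P'+2\beta(a-a_b).\label{eq:square}
\end{align}
The last equality follows from \eqref{eq:osc}, \eqref{eq:first} and
$\nu\phi^2+(\phi-\beta)^2=N\phi^2-\beta^2-2\beta(\phi-\beta)$.

(i) Equality holds in \eqref{eq:square} for $(y,a)=(y_b,a_b)$.
Together with $P'=2\phi y_b+Zy_b'$, this gives equality in \eqref{eq:key}.
The function $\ell_b$ first increases by $\lambda_+(T)=\log\Lambda$
and then decreases by $\lambda_-(T)\le\log\Lambda$.

(ii) By \eqref{eq:key} and \eqref{eq:square} we have $(Zy-P)'\le2\beta(\ell'-a_b)$.
We integrate this over $[\delta,T]$.
Note that
\[ \beta=\int_0^{b_+}\mathbf 1_{\{\phi>\tau\}}\,d\tau-\int_0^{b_-}\mathbf 1_{\{\phi<-\tau\}}\,d\tau, \]
and that the sets $\{\phi>\tau\}$ and $\{\phi<-\tau\}$ meet $[\delta,T]$ in intervals.
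Hence
\[ \int_\delta^T\beta\ell'\,dt\le(b_++b_-)\log\Lambda_0. \]
On the other hand, $\beta=\pm b_\pm$ wherever $\pm a_b>0$.
Thus, for small $\delta$, admissibility gives
\[ \int_\delta^T\beta a_b\,dt=b_+\lambda_+(T)+b_-\lambda_-(T)=(b_++b_-)\log\Lambda. \]
Finally, \eqref{eq:key} implies $y'+y^2/N+K\le0$,
so that $y\le\bc_{K,N}$ by the usual Riccati comparison.
As $Z(\delta)=O(\delta^2)$, we obtain $\limsup_{\delta\downarrow0}(Zy-P)(\delta)\le0$,
and the claim follows.
\end{proof}

Applying (ii) to the pair in (i) for another admissible parameter,
we see that $y_b(T)$ does not depend on the choice of $b$.

\begin{definition}[Model function]
For $T\in(0,\bT_{K,N,\Lambda})$ we define $\Theta_{K,N,\Lambda}(T):=y_b(T)$,
where $b$ is $(\Lambda,T)$-admissible.
\end{definition}

\begin{proposition}\label{pr:Theta}
\begin{enumerate}[\rm(i)]
\item $\Theta_{K,N,1}=\bc_{K,N-1}$ and $\Theta_{K,N,\Lambda}<\bc_{K,N}$.
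The value $\Theta_{K,N,\Lambda}(T)$ is strictly increasing in $\Lambda$
and tends to $\bc_{K,N}(T)$ as $\Lambda\to\infty$.
\item If $K>0$, then $\Theta_{K,N,\Lambda}(T)\to-\infty$ as $T\uparrow\bT_{K,N,\Lambda}$.
\item $\Theta_{0,N,\Lambda}(T)=C_{N,\Lambda}/T$, where
\[ C_{N,\Lambda}=N-1+\frac{N(x-1)^2}{Nx^2-1} \]
and $x\ge1$ is the unique solution of
\[ \Lambda^2=\bigg(\frac{\sqrt Nx+1}{\sqrt N+1}\bigg)^{\sqrt N+1}
 \bigg(\frac{\sqrt N-1}{\sqrt Nx-1}\bigg)^{\sqrt N-1}. \]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) If $\Lambda=1$, then $a_b\equiv0$ and $y_b=\bc_{K,\nu}$.
In general $d:=\bc_{K,N}-y_b$ is positive near $0$ and satisfies $d'\ge-(\bc_{K,N}+y_b)d/N$,
so it stays positive.
Strict monotonicity follows from Proposition~\ref{pr:ODE}(ii) with $\Lambda_0<\Lambda$.
For small $\delta>0$, the pair given by $y(t)=\bc_{K,N}(t+\delta)$ and $\ell'=y/N$
solves \eqref{eq:key} on $[0,T]$ and has $\osc\ell<\infty$.
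Hence $\Theta_{K,N,\Lambda}(T)\ge\bc_{K,N}(T+\delta)$ for large $\Lambda$.

(ii) For $T$ close to $\bT_{K,N,\Lambda}$, the choice $\vt_\pm=\vt_\Lambda$ is admissible.
By symmetry it gives $y_b(T)=-\bc_{K,\nu}(\bT_{K,N,\Lambda}-T)$.

(iii) Here $P=\nu t$. For $t\ge b_+$ put $\xi:=\phi/b_+\ge1$.
Then $\nu t=b_+(N\xi-1)$, and $\nu Z=b_+^2(N\xi^2-1)$ by \eqref{eq:first}.
With $x:=\xi(T)$ we obtain
\[ Ty_b(T)=\frac{(Nx-1)^2}{Nx^2-1},\qquad
 \log\Lambda=\lambda_+(T)=\int_1^x\frac{N(\xi-1)}{N\xi^2-1}\,d\xi. \]
These are the asserted formulas.
\end{proof}

\section{Laplacian comparison theorem}

We now return to a Hamiltonian $\bH$ on $(M,\fm)$.
Whenever $u_z^c$ is mentioned, the flow is assumed to be forward complete.

\subsection{Laplacian comparison}

\begin{theorem}[Laplacian comparison]\label{th:main}
Let $K\in\R$, $N\in[n,\infty)$, $\Lambda\ge1$, $\alpha\in\Sigma_c$ and
$\eta(t)=\pi_M(\Phi_t(\alpha))$. Assume that
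\[ \Ric^{\bH}_N\big(\Phi_t(\alpha)\big)\ge K,\qquad
 S\big(\Phi_t(\alpha)\big)\le\Lambda S\big(\Phi_{t'}(\alpha)\big)
 \qquad\text{for all }t,t'\in[0,T]. \]
Let $u$ be a smooth solution of $\bH(du)=c$ near $\eta((0,T])$ with $du_{\eta(t)}=\Phi_t(\alpha)$,
for example $u=u_z^c$ with $z=\eta(0)$ and $T<T_\alpha$.
Then $T<\bT_{K,N,\Lambda}$ and
\[ \Lap u\big(\eta(T)\big)\le\Theta_{K,N,\Lambda}(T). \]
\end{theorem}

\begin{proof}
By Lemmas~\ref{lm:Ricc} and \ref{lm:adm} and Proposition~\ref{pr:ODE}(ii), we have
$\Lap u(\eta(t))\le\Theta_{K,N,\Lambda}(t)$ for all $t\in(0,T]$ with $t<\bT_{K,N,\Lambda}$.
If $T\ge\bT_{K,N,\Lambda}$, then Proposition~\ref{pr:Theta}(ii) contradicts the continuity of
$\Lap u\circ\eta$ at $\bT_{K,N,\Lambda}$.
\end{proof}

\begin{corollary}[Bonnet--Myers type bound]\label{cr:BM}
If $\Ric^{\bH}_N\ge K>0$ and $\sup S\le\Lambda\inf S$ on $\Sigma_c$,
then every $\alpha\in\Sigma_c$ satisfies
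\[ T_\alpha\le\bT_{K,N,\Lambda}=\frac{2}{\sqrt K}\bigg\{\sqrt{N-1}\,\vt_\Lambda
 +\sqrt N\arctan\bigg(\sqrt{\frac{N-1}{N}}\cot\vt_\Lambda\bigg)\bigg\}<\pi\sqrt{\frac NK}, \]
where $\vt_\Lambda$ is given by \eqref{eq:T}.
\end{corollary}

\begin{remark}
The condition on $S$ in Theorem~\ref{th:main} is not an additional assumption,
since it holds with some finite $\Lambda$ on every compact piece of a trajectory.
By Proposition~\ref{pr:Theta}(i), the theorem therefore improves \eqref{eq:Ohta} strictly in every instance.
It gives the bound $\bc_{K,N-1}$ whenever $S$ is constant along $\eta$.
This includes Finsler Hamiltonians and their convex deformations considered in \cite[\S5.3]{Oh}.
\end{remark}

\subsection{Measure contraction property}

For $K=0$, the exponent $N-1$ survives after integration, up to a bounded factor.
In the situation of Theorem~\ref{th:main}, let $j>0$ satisfy $(\log j)'=\Lap u\circ\eta$.
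For $u=u_z^c$ this is the density of $\fm$ in polar coordinates.
Put $\bar\ell(t):=t^{-1}\int_0^t\log S(\Phi_\tau(\alpha))\,d\tau$.

\begin{proposition}
If $K=0$, then $j(t)\,t^{1-N}e^{-2\bar\ell(t)}$ is non-increasing on $(0,T]$.
In particular,
\[ \frac{j(t_2)}{j(t_1)}\le\Lambda^2\bigg(\frac{t_2}{t_1}\bigg)^{N-1}
 \qquad\text{for }0<t_1\le t_2\le T. \]
\end{proposition}

\begin{proof}
Let $y$ and $\ell$ be as in Lemma~\ref{lm:Ricc}.
Using \eqref{eq:square} with $Z=t^2$ and $\phi=\beta=t$, we find $(t^2y)'\le\nu+2t\ell'$.
Since $y\le N/t$, integration from $0$ gives $t^2y\le\nu t+2t(\ell-\bar\ell)$.
This means $(\log j)'\le\nu/t+2\bar\ell'$.
\end{proof}

In comparison, \eqref{eq:Ohta} only gives the bound $(t_2/t_1)^N$.

\section{Examples}

This section shows that Theorem~\ref{th:main} and Corollary~\ref{cr:BM} are optimal.
Both constructions start from a smooth approximation of the model.

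\begin{lemma}\label{lm:data}
Let $T\in(0,\bT_{K,N,\Lambda})$ and $\ve>0$.
There are $L>T$ arbitrarily close to $T$, a constant $K'>K$,
and functions $y,\ell\in\cC^\infty([0,L])$ such that
\[ y'+(\ell')^2+\frac{(y-\ell')^2}{\nu}+K'=0,\qquad
 \osc\ell\le\log\Lambda,\qquad y(T)>\Theta_{K,N,\Lambda}(T)-\ve. \]
\end{lemma}

\begin{proof}
Let $b$ be $(\Lambda,T)$-admissible.
Extend $\ell_b$ as a constant beyond $T$, and extend $y_b$ slightly beyond $T$
by requiring equality in \eqref{eq:key}.
For small $\delta>0$, the function $y_b$ exists on $(0,T+2\delta]$ and
$y_b(T+\delta)>\Theta_{K,N,\Lambda}(T)-\ve$.
Put $L:=T+\delta$ and let $\ell$ be a mollification of $\ell_b(\cdot+\delta)$.
Then $\osc\ell\le\log\Lambda$, and $\ell'$ converges boundedly and almost everywhere to
$\ell_b'(\cdot+\delta)$ as the mollification parameter tends to $0$.
Solve the equation with $y(0)=y_b(\delta)$.
When the mollification parameter and $K'-K$ are small,
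$y$ exists on $[0,L]$ and is uniformly close to $y_b(\cdot+\delta)$.
\end{proof}

Given such data, we normalize $\ell(0)=0$ and fix $f>0$ with $\nu f'/f=y-\ell'$. Then
\begin{equation}\label{eq:data}
y=\ell'+\nu\frac{f'}{f},\qquad y'+(\ell')^2+\nu\bigg(\frac{f'}{f}\bigg)^2+K'=0.
\end{equation}

\subsection{Isotropic Hamiltonians}

Let $(M,g)$ be a Riemannian manifold and let $\mu,s,w$ be positive smooth functions on $M$.
Consider a Hamiltonian of the form $\bH(\alpha)=h(x,|\alpha|_g)$, $\alpha\in T_x^*M$, such that
\begin{equation}\label{eq:h}
h(x,1)=c,\qquad h'(x,1)=\mu(x),\qquad h''(x,1)=\frac{\mu(x)^2}{s(x)^2},
\end{equation}
where the primes refer to the second variable.
We take $\fm:=(w/\mu)\vol_g$.
The level $\Sigma_c$ is the unit cosphere bundle of $g$.
Hamiltonians of this type are also studied in \cite{As}.

\begin{lemma}\label{lm:iso}
Let $\alpha\in\Sigma_c$ and let $e$ be the unit vector dual to $\alpha$.
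Then $\btau^*(\alpha)=\mu e$, $S(\alpha)=s$, $\exp(-\psi(\alpha))=w\mu^{(n-1)/2}/s$, and
\begin{align*}
\Ric^{\bH}_\infty(\alpha)
&=\mu^2\Big\{\Ric^g(e,e)-\Hess^g(\log w)(e,e)-e(\log\mu)\,e(\log w)\\
&\qquad\quad-\frac{n-1}{4}\,e(\log\mu)^2-e(\log s)^2\Big\}
 -\frac{s^2}{2\mu}\big\{|d\mu|_g^2-e(\mu)^2\big\}.
\end{align*}
\end{lemma}

\begin{proof}
Extend $\alpha$ to $du$ with $|du|_g\equiv1$, and extend $e$ as $\nabla^gu$.
By \eqref{eq:h} we have $V=\mu e$ and
\[ G=\frac{s^2}{\mu^2}\,du^2+\frac1\mu\,(g-du^2). \]
This proves the first three claims. It also gives
\begin{equation}\label{eq:isoLap}
\Lap u=\mu\big\{\Delta^gu+e(\log w)\big\}.
\end{equation}

Put $U:=\Hess^gu|_{e^\perp}$ and $m:=e(\log\mu)$.
We compute $\frac12\cL_VG$ in a $G$-orthonormal frame whose first vector is $V/s$.
The first diagonal entry is $\mu\,e(\log s)$, and the block on $e^\perp$ is $\mu(U-\frac m2I)$.
For a vector field $Y\perp e$ we have $du([V,Y])=-Y(\mu)$, and hence
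\[ \cL_VG(V,Y)=-G(V,[V,Y])=\frac{s^2}{\mu}\,Y(\mu). \]
Therefore, by \eqref{eq:Lie},
\begin{align*}
\|\Hess^{\bH}u\|_G^2
&=\mu^2\Big\{e(\log s)^2+\|U\|^2-m\trace U+\frac{n-1}{4}m^2\Big\}\\
&\quad+\frac{s^2}{2\mu}\big\{|d\mu|_g^2-e(\mu)^2\big\}.
\end{align*}
On the other hand, \eqref{eq:isoLap} and the Riemannian Riccati equation yield
\begin{align*}
V(\Lap u)&=\mu^2\big\{m\trace U+m\,e(\log w)-\|U\|^2\\
&\qquad\quad-\Ric^g(e,e)+\Hess^g(\log w)(e,e)\big\}.
\end{align*}
Insert these two formulas into \eqref{eq:Ricc}.
\end{proof}

\subsection{Optimality}

\begin{theorem}[Optimality]\label{th:opt}
Let $n\ge2$, $N\in[n,\infty)$, $K\in\R$, $\Lambda\ge1$, $c>0$,
$T\in(0,\bT_{K,N,\Lambda})$ and $\ve>0$.
There are a Hamiltonian $\bH\in\cC^\infty(T^*\Sph^n)$, polynomial on each fiber,
and a positive $\cC^\infty$-measure $\fm$ on $\Sph^n$ with the following properties.
\begin{enumerate}[\rm(a)]
\item $\Ric^{\bH}_N\ge K$ and $\max S\le\Lambda\min S$ on $\Sigma_c$.
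\item For some $z\in\Sph^n$ and every $\alpha\in\Sigma_c\cap T_z^*\Sph^n$, we have $T<T_\alpha$ and
\[ \Lap u_z^c\big(\pi_M(\Phi_T(\alpha))\big)>\Theta_{K,N,\Lambda}(T)-\ve. \]
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lm:iso} to a thin hypersurface of revolution.
The factor $\mu$ will supply positive curvature in the rotational directions,
which thinness alone does not provide when $n=2$.

\emph{Step 1: the profile.}
Take the data \eqref{eq:data} on $[0,L]$.
Choose $C>0$ with $nC^2-C(y+2f'/f)\ge K'$ on $[0,L]$, and set
\[ \rho_0:=\exp(Ct),\qquad\mu:=\frac{A\rho_0^2}{f^2},\qquad
 w:=\exp(\ell)\,f^{N-n}\mu^{-(n-1)/2},\qquad s:=\sigma\exp(\ell). \]
Here the constant $A$ is so large that $\mu>2c$, and $\sigma>0$ will be fixed later.
We regard all of these also as functions of $r:=\int_0^t\mu\in[0,r_1]$,
and write $r$-derivatives as subscripts. Put
\[ B:=(\log\mu)_r(\log w)_r+\frac{n-1}{4}(\log\mu)_r^2+\ell_r^2+(N-n)(\log f)_r^2, \]
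and, for a positive function $\rho$,
\[ \cR_1[\rho]:=-(n-1)\frac{\rho_{rr}}{\rho}-(\log w)_{rr}-B,\qquad
 \cR_2[\rho]:=-\frac{\rho_{rr}}{\rho}-\frac{\rho_r}{\rho}(\log w)_r. \]
We have $\mu'/\mu=2(C-f'/f)$ and $w'/w=y-(n-1)C$,
and $\mu^2X_{rr}=X''-(\mu'/\mu)X'$ for any function $X$.
Together with \eqref{eq:data}, these give
\begin{align*}
\mu^2\cR_1[\rho_0]
 &=-(n-1)\bigg(C-\frac{\mu'}{2\mu}\bigg)^2-y'-(\ell')^2-(N-n)\bigg(\frac{f'}{f}\bigg)^2=K',\\
\mu^2\cR_2[\rho_0]&=nC^2-C\bigg(y+2\frac{f'}{f}\bigg)\ge K'.
\end{align*}

\emph{Step 2: closing the ends.}
Let $C_1:=\max\{2|(\log\rho_0)_r|+|(\log w)_r|\}$.
Choose a smooth function $\chi$ on $[0,r_1]$ which is positive in the interior,
equals $1$ near the point $t=T$, has simple zeros at both ends, and satisfies
$\chi_{rr}+C_1|\chi_r|\le0$.
For example, take $\chi=1-\exp(A_1/r_0-A_1/(r_0-r))$ on $[0,r_0)$ with $r_0$ small and $A_1$ large,
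its mirror image at the other end, and $\chi=1$ in between.
Then $\omega:=\sqrt\chi$ also satisfies $\omega_{rr}+C_1|\omega_r|\le0$.
For $\rho:=\rho_0\omega$ we have
\[ \frac{\rho_{rr}}{\rho}=\frac{(\rho_0)_{rr}}{\rho_0}
 +\frac{\omega_{rr}+2(\log\rho_0)_r\,\omega_r}{\omega}. \]
Hence $\mu^2\cR_i[\rho]\ge\mu^2\cR_i[\rho_0]\ge K'$ on $(0,r_1)$ for $i=1,2$.

\emph{Step 3: the curvature bound.}
The function $\Pi:=\rho^2$ is smooth on $[0,r_1]$ and has simple zeros at the ends.
For $\delta>0$, the set
\[ M_\delta:=\{(r,x)\in[0,r_1]\times\R^n\mid|x|^2=\delta^2\Pi(r)\} \]
is therefore a smooth hypersurface diffeomorphic to $\Sph^n$,
and smooth functions of $r$ are smooth on it.
The induced metric is $g=W^2dr^2+\delta^2\rho^2g_{\Sph^{n-1}}$, where $W^2:=1+\delta^2\rho_r^2$.

Suppose that $\bH$ satisfies \eqref{eq:h}, and let $\fm=(w/\mu)\vol_g$.
By Lemma~\ref{lm:iso}, $\exp(-\psi)=f^{N-n}/\sigma$ on $\Sigma_c$.
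In particular, $D\psi=0$ there if $N=n$.
Since $|dr|_g\le1$, the same lemma gives
\begin{equation}\label{eq:Q}
\Ric^{\bH}_N(\alpha)\ge\mu^2Q(e,e)-C_2\sigma^2,\qquad
 Q:=\Ric^g-\Hess^g(\log w)-B\,dr^2,
\end{equation}
with $C_2$ independent of $\delta$ and $\sigma$.
The radial sectional curvature of $g$ is $\kappa=-\rho_{rr}/(\rho W^4)$.
The eigenvalues of $Q$ in the radial and spherical directions are, respectively,
\begin{align*}
Q_1&=\big\{n-1-\delta^2\rho\rho_r(\log w)_r\big\}\kappa-\frac{(\log w)_{rr}+B}{W^2},\\
Q_2&=\kappa+\frac{n-2}{\delta^2\rho^2W^2}-\frac{\rho_r}{\rho W^2}(\log w)_r.
\end{align*}
In terms of $\Xi:=4\Pi+\delta^2\Pi_r^2$ we have
\[ \kappa=\frac{4(\Pi_r^2-2\Pi\Pi_{rr})}{\Xi^2},\qquad
 \frac{\rho_r}{\rho W^2}=\frac{2\Pi_r}{\Xi},\qquad\rho\rho_r=\frac{\Pi_r}{2}. \]
Near the ends and for small $\delta$, the quantity $\Xi$ is small
and $\Pi_r^2-2\Pi\Pi_{rr}$ is bounded below by a positive constant.
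The term of order $\Xi^{-2}$ then dominates.
Thus $\mu^2Q_i\ge K'$ on a fixed neighborhood of the ends for all small $\delta$.
Outside this neighborhood, $Q_1\to\cR_1[\rho]$ uniformly as $\delta\to0$,
and $Q_2$ is bounded below by a function converging uniformly to $\cR_2[\rho]$.
Consequently $\mu^2Q\ge\frac12(K+K')g$ on $M_\delta$ for small $\delta$.
By \eqref{eq:Q}, $\Ric^{\bH}_N\ge K$ on $\Sigma_c$ whenever $C_2\sigma^2\le\frac12(K'-K)$.
Since $S=\sigma\exp(\ell)$, we obtain (a).

\emph{Step 4: the Hamiltonian.}
We look for $\bH(\alpha)=c\sum_{i=1}^3p_i(r)|\alpha|_g^{d_i}$ with even integers $2=d_1<d_2<d_3$.
The conditions \eqref{eq:h} say that $(p_1,p_2,p_3)$ are the barycentric coordinates of the point
$(\mu/c,\mu^2/(cs^2))$ in the triangle with vertices $(d_i,d_i(d_i-1))$.
Recall that $\mu/c>2$.
Take $d_2>\max\mu/c$, then $\sigma$ so small that also $\mu^2/(cs^2)>d_2^2$,
and finally $d_3$ large.
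Then the point lies in the interior of the triangle for all $r$,
so that the $p_i$ are smooth and positive.
Hence $\bH$ is smooth, super-linear and fiberwise strongly convex,
and it vanishes on the zero section.

\emph{Step 5: the Laplacian.}
Let $z$ be the pole $r=0$.
The trajectories of energy $c$ from $z$ run along the meridians with $g$-velocity $\mu$,
and $u_z^c$ is the $g$-distance from $z$.
They reach the parallel with parameter $t$ at the time $\int_0^tW$.
In particular, $T_\alpha=\int_0^LW\ge L>T$.
As $W\le1+\delta|\rho_r|$ and $\rho_r$ is integrable,
the parameter $t_\delta$ reached at the time $T$ tends to $T$ as $\delta\to0$.
Where $\chi=1$, the formula \eqref{eq:isoLap} reads
\[ \Lap u_z^c=\frac{(n-1)C+w'/w}{W}=\frac yW. \]
The value at $t_\delta$ converges to $y(T)>\Theta_{K,N,\Lambda}(T)-\ve$.
This proves (b) for small $\delta$.
\end{proof}

Combining this with Proposition~\ref{pr:Theta}(i), we answer the question of \cite[Remark~6.3]{Oh}.

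\begin{corollary}
For all $n\ge2$, $N\in[n,\infty)$ and $K\in\R$, the bound $\bc_{K,N}$ in \eqref{eq:Ohta}
cannot be decreased at any time, even on compact manifolds.
The bound $\bc_{K,N-1}$ fails in the class of Hamiltonians with $\max S\le\Lambda\min S$ on $\Sigma_c$
as soon as $\Lambda>1$.
The constant $\bT_{K,N,\Lambda}$ in Corollary~$\ref{cr:BM}$ is optimal.
\end{corollary}

It also follows that $\Ric^{\bH}_N\ge K$ does not imply \eqref{eq:As}
with any denominator $N'\in(0,N)$ in place of $N-1$,
since that would give the bound $\bc_{K,N'}$.

\subsection{Curvature bounds on all energy levels}

The preceding examples satisfy the curvature bound on one energy level.
To control all levels, we deform the round sphere in a very small neighborhood of one orbit in $T^*\Sph^n$.

\begin{theorem}[Optimality under a global bound]\label{th:all}
Let $n\ge2$, $N\in(n,\infty)$, $K\in\R$, $\Lambda\ge1$, $\ve>0$,
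and let $T>0$ satisfy $KT^2<(n-1)\pi^2$.
There are a Hamiltonian $\bH\in\cC^\infty(T^*\Sph^n)$ and a positive $\cC^\infty$-measure $\fm$ with
\[ \Ric^{\bH}_N\ge2K\bH\qquad\text{on }T^*\Sph^n, \]
and a covector $\alpha\in T_z^*\Sph^n$ of energy $c=1/2$, such that $T<T_\alpha$,
the ratio $\max S/\min S$ on $\{\Phi_t(\alpha)\}_{t\in[0,T]}$ is at most $\Lambda$, and
\[ \Lap u_z^c\big(\pi_M(\Phi_T(\alpha))\big)>\Theta_{K,N,\Lambda}(T)-\ve. \]
\end{theorem}

\begin{proof}
Note that $T<\bT_{K,N,\Lambda}$.
Choose $k>0$ with $(n-1)k>K$ and $\sqrt kT<\pi$,
and take the data \eqref{eq:data} with $L<\pi/\sqrt k$.
Define $q$ on $[0,L]$ by $q(0)=0$ and
\[ (n-1)q'=-\ell'-(N-n)\frac{f'}{f}. \]
Extend $\ell$ and $q$ to smooth functions with compact support in $I:=(-\pi/\sqrt k,\pi/\sqrt k)$.
Let $\kappa$ be the product of the constant $K'/(n-1)-k$ and a function in $\cC_c^\infty(I;[0,1])$
which equals $1$ on $[0,L]$.
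Define $\Gamma$ by
\[ (n-1)\Gamma:=(\ell')^2+(n-1)(q')^2+\frac{(\ell'+(n-1)q')^2}{N-n}. \]
Fix a compact interval $J\subset I$ containing the supports of $\ell,q,\kappa$ in its interior.

\emph{Step 1: the deformation.}
Let $\bH_0$ and $\fm$ be the Hamiltonian and the volume measure of the sphere of curvature $k$.
Take Fermi coordinates $(t,x)$, with $t\in I$ and $x\in\R^{n-1}$ small,
along a great circle $\eta(t)=(t,0)$.
Write the momenta as $(1+\xi,p)$, and put $\zeta:=(x,p,\xi)$. Then
\[ \bH_0=\tfrac12+\xi+\tfrac12\big(\xi^2+|p|^2+k|x|^2\big)+O(|\zeta|^3),
 \qquad\varrho=\varrho(x)=O(|x|^2). \]
For $\theta\in[0,1]$ set
\[ E(\theta,t,\zeta):=\tfrac12\big\{e^{-2\theta\ell}\xi^2+e^{-2\theta q}|p|^2
 +e^{2\theta q}(k+\theta\kappa+\theta^2\Gamma)|x|^2\big\}. \]
Fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$.
For small $\delta>0$ put $\theta_\delta(\zeta):=\chi(\delta\log|\zeta|)$ and $\theta_\delta(0):=1$, and define
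\[ \bH=\bH_\delta:=\bH_0+E(\theta_\delta(\zeta),t,\zeta)-E(0,t,\zeta). \]
This function is smooth, and it agrees with $\bH_0$ outside the compact set
$U_\delta:=\{t\in J,\ |\zeta|\le e^{-1/\delta}\}$.

We have $|\del_\zeta^{\gamma}\theta_\delta|\le C\delta|\zeta|^{-|\gamma|}$ for $1\le|\gamma|\le3$.
Hence, for $t\in J$, small $\zeta\neq0$ and $i+|\gamma|\le3$,
\begin{equation}\label{eq:freeze}
\del_t^i\del_\zeta^\gamma\big(\bH-\tfrac12-\xi\big)
 =(\del_t^i\del_\zeta^\gamma E)\big(\theta_\delta(\zeta),t,\zeta\big)
 +O\big((\delta+|\zeta|)|\zeta|^{2-|\gamma|}\big).
\end{equation}
Here and below the constants do not depend on $\delta$.
In particular, Hamilton's equations give
\begin{equation}\label{eq:Dz}
Dt=1+O(|\zeta|),\qquad D\zeta=O(|\zeta|).
\end{equation}

\emph{Step 2: the curvature bound.}
On $U_\delta$ we have $|\zeta|\le\delta$; write $\theta=\theta_\delta(\zeta)$.
By \eqref{eq:freeze} and \eqref{eq:Dz}, up to errors $O(\delta)$,
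the matrix of second derivatives of $\bH$ is $\del_\zeta^2E(\theta,t,\cdot)$
and its $D$-derivative is $\del_t\del_\zeta^2E(\theta,t,\cdot)$,
both completed by a zero row and column for the variable $t$.
In particular, $\bH$ is fiberwise strongly convex for small $\delta$, so that it is a Hamiltonian.
Moreover, $D\varrho$ and $D^2\varrho$ are $O(\delta)$.
Up to $O(\delta)$ we have $G=\mathrm{diag}(e^{2\theta\ell},e^{2\theta q}I_{n-1})$,
and the mixed block $\bH_{\alpha x}$ and its $D$-derivative vanish.
Lemma~\ref{lm:coord} now gives
\begin{align*}
\Ric^{\bH}_\infty&=(n-1)(k+\theta\kappa+\theta^2\Gamma)
 -\theta^2\big\{(\ell')^2+(n-1)(q')^2\big\}+O(\delta),\\
D\psi&=\theta\big\{\ell'+(n-1)q'\big\}+O(\delta).
\end{align*}
By the definition of $\Gamma$,
\[ \Ric^{\bH}_N=(n-1)(k+\theta\kappa)+O(\delta)\ge\min\{(n-1)k,K'\}+O(\delta). \]
For small $\delta$ this exceeds $2K\bH=K+O(\delta)$.
Outside $U_\delta$ we have $\Ric^{\bH}_N=2(n-1)k\bH\ge2K\bH$.

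\emph{Step 3: the Laplacian.}
The curve $\zeta\equiv0$ is an orbit of energy $1/2$ over $\eta$, with speed $S=e^{\ell}$.
Let $\alpha$ be its covector at $z:=\eta(0)$.
For a constant $\theta\in[0,1]$, the equations for $(x,p)$ generated by $E(\theta,t,\cdot)$ reduce to
\begin{equation}\label{eq:Jac}
(e^{2\theta q}X')'+e^{2\theta q}(k+\theta\kappa+\theta^2\Gamma)X=0.
\end{equation}
Let $X_\theta$ be the solution with $X_\theta(0)=0$ and $X_\theta'(0)=1$.
The associated Riccati expression is
\[ v'+(v+\theta q')^2+\theta^2\big(\Gamma-(q')^2\big)+k+\theta\kappa, \]
which is convex in the pair $(v,\theta)$.
On $[0,L]$ it vanishes for $\theta=0$ and $v_0:=-\sqrt k\tan(\sqrt k(t-L/2))$.
It also vanishes for $\theta=1$ and $v_1:=y/(n-1)$, by \eqref{eq:data} and $v_1+q'=f'/f$.
Hence it is non-positive for $v_\theta:=(1-\theta)v_0+\theta v_1$.
This means that $Y:=\exp\int_0^tv_\theta$ is a positive supersolution of \eqref{eq:Jac}.
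The Wronskian $e^{2\theta q}(X_\theta'Y-X_\theta Y')$ starts from $1$
and is non-decreasing as long as $X_\theta\ge0$. Therefore
\begin{equation}\label{eq:Sturm}
X_\theta>0,\qquad X_\theta'/X_\theta>v_\theta\qquad\text{on }(0,L].
\end{equation}

Near the orbit we have $\theta_\delta=1$.
Thus the Jacobian of the polar coordinate map along $\eta$ is a constant multiple of $X_1^{n-1}$.
It does not vanish on $(0,L]$, and
\[ \Lap u_z^c\big(\eta(T)\big)=(n-1)\frac{X_1'(T)}{X_1(T)}>y(T)>\Theta_{K,N,\Lambda}(T)-\ve. \]

\emph{Step 4: $T_\alpha\ge L$.}
It suffices to show that, for small $\delta$, no other trajectory of energy $1/2$ from $z$
meets $\eta([0,L])$ at a time in $(0,L]$.
Suppose that such trajectories $\eta_\delta$, with meeting times $t_\delta$, exist along a sequence $\delta\to0$.
The Hamiltonian vector fields converge uniformly to that of $\bH_0$.
Passing to a subsequence, we may assume that $t_\delta$ converges,
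and that $\eta_\delta$ converges in $\cC^1([0,L])$ to a unit speed geodesic from $z$.
This geodesic is $\eta$.
Indeed, if $\lim t_\delta>0$, this follows from $L<\pi/\sqrt k$;
if $t_\delta\to0$, its initial velocity is a positive multiple of $\dot\eta(0)$.

Hence the coordinates $\zeta_\delta=(x_\delta,p_\delta,\xi_\delta)$ of the lifted orbits
tend to $0$ uniformly on $[0,L]$, while $\zeta_\delta(0)\ne0$.
By \eqref{eq:Dz}, the oscillation of $\log|\zeta_\delta|$ on $[0,L]$ is bounded.
Along a further subsequence, $\theta_\delta(\zeta_\delta)$ therefore converges uniformly to a constant $\theta$.
We have $x_\delta(0)=0$, and the energy constraint gives $\xi_\delta(0)=O(|\zeta_\delta(0)|^2)$.
So we may also assume that $p_\delta(0)/|\zeta_\delta(0)|$ converges to a unit vector $\bar p$.
By \eqref{eq:freeze} with $|\gamma|=1$ and Gronwall's inequality,
$x_\delta/|\zeta_\delta(0)|$ converges to $X_\theta\bar p$ in $\cC^1([0,L])$.
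By \eqref{eq:Sturm} and $X_\theta'(0)=1$, the ratio $X_\theta(t)/t$ has a positive lower bound on $(0,L]$.
Thus $x_\delta\ne0$ on $(0,L]$ for small $\delta$, which is a contradiction.
\end{proof}

\begin{remark}
For $K=0$, Theorem~\ref{th:all} shows that $\Lap u_z^c\le N/t$ is the best bound independent of $\Lambda$
even when $\Ric^{\bH}_N\ge0$ on the whole cotangent bundle, for any $N>n$.
For $N=n$, the curvature bound includes the equation $D\psi=0$, which our cut-off does not preserve.
The restriction on $T$ for $K>0$ comes from the diameter of the round sphere.
Neither restriction occurs in Theorem~\ref{th:opt}.
\end{remark}

\appendix
\section{Appendix}

We prove Lemma~\ref{lm:shape} by integrating \eqref{eq:osc}. Put
\[ k:=\sqrt{K/\nu},\qquad\omega:=2\sqrt{K/N},\qquad Z_0:=\frac{\nu}{2K}=\frac{1}{2k^2},
 \qquad\vt:=\vt_+, \]
so that $b_+=\sin\vt/(2k)$.
We have $Z''=-4k^2(Z-Z_0)$ while $0\le\phi\le b_+$, and $Z''=-\omega^2(Z-Z_0)$ while $\phi\ge b_+$.
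The motion up to the first positive zero of $\phi$ consists of three arcs.

On the first arc, $Z=Z_0(1-\cos2kt)$.
It ends at $t=\vt/(2k)$, where $\phi=b_+$ and $Z=Z_0(1-\cos\vt)$.
On the second arc, $Z=Z_0+R\sin\omega\tau$ for a shifted time $\tau\in[-\tau_0,\tau_0]$, where
\[ R\sin\omega\tau_0=Z_0\cos\vt,\qquad R\omega\cos\omega\tau_0=2b_+. \]
These relations give
\[ \tan\omega\tau_0=\sqrt{\frac\nu N}\cot\vt,\qquad R^2-Z_0^2=\frac{Z_0^2\sin^2\vt}{\nu}. \]
The third arc is the reflection of the first one in $Z=Z_0$, traversed backwards.
It ends at $(Z,\phi)=(2Z_0,0)$.
The total time is $\vt/k+2\tau_0=\bt(\vt)$.
The function $\phi$ increases while $Z<Z_0$ and decreases afterwards.

Only the second arc contributes to $\lambda_+$. On it,
\[ \int\frac\phi Z\,dt=\frac12\log\frac{1+\cos\vt}{1-\cos\vt}=\artanh(\cos\vt). \]
Adding the contributions of $\tau$ and $-\tau$ and substituting $\xi=\tan\omega\tau$, we also find
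\[ \int\frac{b_+}{Z}\,dt=\frac{2b_+Z_0}{\omega}\int_0^{\tan\omega\tau_0}
 \frac{d\xi}{Z_0^2-(R^2-Z_0^2)\xi^2}=\sqrt N\artanh\bigg(\frac{\cos\vt}{\sqrt N}\bigg). \]
Hence $\lambda_+(\bt(\vt))=\bl(\vt)$.
For $\vt=0$ only the second arc is present, and it has duration $\bt(0)$ and $\lambda_+=\infty=\bl(0)$.

Finally, the differential equations in \eqref{eq:osc} are invariant under reversing time,
changing the sign of $P$ and exchanging $b_+$ with $b_-$.
The motion from $(Z,\phi)=(2Z_0,0)$ back to $(0,0)$ is therefore the reverse of the one just described,
with $\vt_-$ in place of $\vt_+$.
This completes the proof. \qed

\end{document}
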